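# How Much Does NP-Hardness Protect an Election? Coalitional Manipulation of Scoring Rules and of Copeland's Rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two theorems on unweighted coalitional manipulation. First, for every positional scoring rule, a successful coalition of size OPT + O(log log OPT) can be found in deterministic polynomial time, where OPT is the smallest size that suffices. This error bound is independent of the scoring vector and of the number m of candidates. The best previous additive error for all scoring rules was m − 2. Second, manipulation of the standard Copeland rule, with half a point for a tie, is NP-complete for every fixed number k ≥ 2 of manipulators. This case was left open in 2008.

## 1. Introduction

Elkind, Faliszewski and Slinko [7] introduced swap bribery with three questions in mind. Can someone who wants to change an election compute how to do so? Does NP-hardness really protect the election? Is the hardness caused by the requirement that votes be linear orders?

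These questions already arise in the most basic case of their model, where k voters can be changed freely and the others not at all. This case is **coalitional manipulation**. We are given a list V of rankings of m ≥ 2 candidates and a candidate p, and must add k rankings so that p wins. Our results hold both when p must be one of the winners and when p must be the unique winner. Logarithms are binary.

### Scoring rules

A scoring rule is given by integers $\alpha_1\ge\dots\ge\alpha_m$ with $\alpha_1>\alpha_m$. Position j in a vote earns $\alpha_j$ points, and the highest total wins. Let OPT be the least number of added votes that can make p win. The best previous results are as follows.

- Computing OPT is NP-hard for Borda [2, 4]. It is polynomial for rules with a bounded number of distinct scores [10].
- For Borda, Zuckerman, Procaccia and Rosenschein [19] find a manipulation with OPT + 1 votes.
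- For all scoring rules, Xia, Conitzer and Procaccia [18] achieve OPT + m − 2. They round a relaxation with divisible votes and show that their analysis is tight. See [14] for recent work on divisible electorates.
- For a restricted family of rules, Keller, Hassidim and Hazon [13] obtain a randomized additive error of $\tilde O(\sqrt{\mathrm{OPT}})$. In [12] they use a configuration LP to approximate a different quantity, the score margin.

**Theorem 1.** There is a deterministic polynomial-time algorithm that, given any scoring vector (in binary), the votes V and the candidate p, finds a successful manipulation with at most
$$\mathrm{OPT}+O\big(\min\{\log m,\ \log\log(\mathrm{OPT}+4)\}\big)$$
votes. The implied constant is absolute.

So for any scoring rule, however it is designed, computational hardness costs a coalition at most a doubly logarithmic number of extra members.

### Copeland's rule

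Under Copeland's rule with tie value $\rho\in[0,1]$, a candidate earns 1 for each pairwise majority win and $\rho$ for each tie. One manipulator can act optimally in polynomial time [1]. Faliszewski, Hemaspaandra and Schnoor proved NP-completeness for two manipulators for every rational $\rho\ne 1/2$ [8, 9]; see also [5]. The standard value $\rho=1/2$ was left open.

**Theorem 2.** For every fixed $k\ge2$, Copeland manipulation with k manipulators is NP-complete, even when the total number of voters is odd. In particular, it is NP-complete for $\rho=1/2$.

With an odd number of voters there are no pairwise ties. If the manipulators could cast intransitive ballots, they would give p every contest it can win. They would then orient the remaining undecided contests subject to score bounds, which is a flow problem. The hardness in Theorem 2 therefore comes entirely from transitivity, the source of hardness suggested in [7].

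Sections 2–4 prove Theorem 1. Section 5 proves Theorem 2 and can be read independently.

## 2. Tools for scoring rules

Call the $n=m-1$ candidates other than p *rivals*. Let $d_i$, the *demand* of rival i, be its score in V minus the score of p. Add 1 to each demand in the unique-winner model. Put $s_j=\alpha_1-\alpha_{m+1-j}$, so that
$$s_1\ge\dots\ge s_n\ge0.$$

Every manipulator may as well rank p first. Putting a rival in position $m+1-j$ then reduces its lead by $s_j$. We say that the rival receives an *item* of *type* j and *size* $s_j$.

For $a\in\mathbb R_{\ge0}^n$ write $|a|=\sum_j a_j$, and call $s\cdot a$ its *value*. Given k, a *bundle* for rival i is an integer vector $a\ge 0$ with $|a|\le k$ and $s\cdot a\ge d_i$. In a weighted collection of vectors, the *usage* of type j is the weighted sum of the j-th coordinates. We write $t^+=\max(t,0)$.

The four lemmas in this section use standard ideas.

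**Lemma 1** (cf. [4]). A coalition of size k can succeed if and only if one can choose a bundle for each rival so that every usage is at most k. The votes can be computed efficiently from the bundles.

*Proof.* Necessity is clear. Conversely, the bundles form an $n\times n$ integer matrix with all row and column sums at most k. Increase entries until all these sums equal k. By König's theorem, the matrix decomposes into k permutation matrices, and these are the votes. ∎

A block of n cyclically shifted votes gives every rival value at least $s_1$. Hence $\mathrm{OPT}\le n(|V|+1)$, and running time polynomial in k is acceptable.

The next lemma approximately solves the configuration LP, using Blackwell's approachability argument [3]. Put $M=2n^4k^2$.

**Lemma 2.** If $\mathrm{OPT}\le k$, one can efficiently find M bundles for each rival such that, when each bundle has weight $1/M$, every usage is at most $k+1$.

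*Proof.* Start with the price vector $\pi=0$ and perform M rounds. In each round, choose for each rival a bundle a minimizing $\pi\cdot a$. Let A be the sum of these bundles, and replace $\pi$ by $(\pi+A-k\mathbf 1)^+$.

The prices are polynomially bounded integers. A cheapest bundle can therefore be found by a dynamic program that maximizes value for each item count and total price.

By Lemma 1, $\pi\cdot(A-k\mathbf 1)\le0$. So each round increases $\|\pi\|_2^2$ by at most $\|A-k\mathbf 1\|_2^2\le2n^2k^2\le M$. At the end, $\|\pi\|_2\le M$. The sum of $A-k\mathbf 1$ over all rounds is coordinatewise at most the final $\pi$. Dividing by M proves the claim. ∎

Next we consider divisible items. A *request* $(q_C,v_C)$, with $q_C\ge0$, asks for value $v_C$ in at most $q_C$ slots. It has a weight $x_C>0$; requests of weight zero are ignored.

A *filling* from a *supply* $S\in\mathbb R^n_{\ge0}$ consists of real vectors $y_C\ge0$ satisfying
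$$|y_C|\le q_C,\qquad s\cdot y_C\ge v_C,\qquad \sum_C x_Cy_C\le S.$$
The *hinge* of a request is the function $h_C(\theta)=(v_C-q_C\theta)^+$. The next lemma is a form of the Hardy–Littlewood–Pólya majorization criterion.

**Lemma 3.** A filling exists if and only if
$$\sum_C x_Ch_C(\theta)\le\sum_jS_j(s_j-\theta)^+\qquad\text{for all }\theta\ge0.\tag{1}$$
When one exists, it can be found by linear programming.

*Proof.* A filling satisfies $v_C-q_C\theta\le\sum_jy_{Cj}(s_j-\theta)^+$, which gives (1).

For the converse, rescale the requests so that all weights are 1. By LP duality, the largest value of at most Q units of supply is
$$F(Q)=\min_{\theta\ge0}\Big(Q\theta+\sum_jS_j(s_j-\theta)^+\Big).$$
So (1) gives $F(\sum_{C\in I}q_C)\ge\sum_{C\in I}v_C$ for every set I of requests.

Take any multipliers $\lambda_C\ge0$. Serve the requests in order of decreasing $\lambda_C$, giving each up to $q_C$ units of the largest remaining items. Every prefix of the requests receives at least its total requested value. Summation by parts gives $\sum_C\lambda_C\,s\cdot y_C\ge\sum_C\lambda_Cv_C$. The achievable value vectors form a compact convex set, so by the separation theorem one of them dominates $(v_C)$. ∎

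A real vector a may be assigned *level* j if $a_1,\dots,a_{j-1}$ are integers. We round such vectors by the method of Shmoys and Tardos [16].

**Lemma 4.** Both of the following can be done efficiently.

(a) Given a nonintegral $a\ge0$ of level j with $|a|\le k$, construct a random integer vector $z\ge0$ with at most n outcomes such that $\mathbb E z\le a$ and every outcome satisfies
$$|z|\le k-1,\qquad s\cdot z+s_j\ge s\cdot a.$$

(b) Given vectors $a^i\ge0$ of levels $j_i$ with $|a^i|\le k$, find integer vectors $z^i\ge0$ such that
$$|z^i|\le k,\qquad s\cdot z^i+s_{j_i}\ge s\cdot a^i,\qquad \sum_i z^i\le\Big\lceil\sum_i a^i\Big\rceil.$$

*Proof.* Keep the coordinates before j. Lay out the amounts $a_j,\dots,a_n$ in order along an interval $[0,Y)$. For each $r=0,\dots,\lceil Y\rceil-2$, select one whole item of a type that occurs in $[r,r+1)$.

That item is at least as large as everything in $[r+1,r+2)$, and $s_j$ is at least as large as everything in $[0,1)$. This gives the value bound for any such selection. If $Y>0$, we select $\lceil Y\rceil-1$ items, so at least one of the k slots stays free.

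For (a), select the types at the points $u+r$, with u uniform in $[0,1)$. For (b), the layouts fractionally assign all the unit intervals to types. Integrality of bipartite flows gives an integral assignment within the capacities $\lceil\sum_i a^i\rceil$. ∎

## 3. Preparing a rounding phase

An additional t manipulators supply tj items of the first j types. By Lemma 4(b), it therefore suffices to reach an allocation in which, for every j, only O(tj) rivals have level at most j.

We reach it by repeatedly halving the number of undecided rivals, as in the Karmarkar–Karp algorithm for bin packing [11]. The difficulty is that a rival has only k slots. Small items therefore cannot be summarized by their total value: all the inequalities (1) must be maintained. This section replaces them by a few linear equations, at very small cost.

Assume that k is a multiple of 4 and at least a sufficiently large absolute constant $k_0$. Phases are indexed by powers of two $N\ge256$. At the start of phase N:

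- At most N rivals are *active*. Each has M bundles, of weight $1/M$ each.
- Every other rival is *retired*. It holds one real vector a, of weight 1 and with an assigned level, satisfying $|a|\le k$ and $s\cdot a\ge d_i$.
- Every usage is at most 2k.

Some phases lower the demands slightly, and $d_i$ always denotes the current demand. Section 4 restores the original demands.

Put
$$\tau=N/4,\qquad \sigma=s_\tau,\qquad W(\theta)=s_1-\theta.$$
Types $1,\dots,\tau$ are *large*, and the others are *small*.

Move all small items of the active bundles into a common supply. What remains of a bundle of rival i is a *plan* C. It consists of a vector $b_C$ of large items and the request
$$q_C=k-|b_C|,\qquad v_C=d_i-s\cdot b_C.$$
Write $e_C(\theta)=v_C-q_C\theta$, so that $h_C=e_C^+$.

The requests can be filled from the small items, so (1) holds and $e_C(\sigma)\le0$. All hinges therefore vanish for $\theta\ge\sigma$. This will remain true, so we only consider $\theta\in[0,\sigma]$.

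### Balancing the plans

**Lemma 5.** By moving large items between plans, without increasing the total hinge anywhere, one can efficiently obtain plans and a number $\theta^*\in[0,\sigma]$ such that:

(a) $e_C(\theta)\le W(\theta)$ for every plan C and all $\theta\in[\theta^*,\sigma]$;

(b) if $\theta^*>0$, then $e_C(\theta^*)\ge-W(\theta^*)$ for every plan with $b_C\ne0$.

*Proof.* If $q_C\ge1$, then $e_C-W$ is nonincreasing and is nonpositive at $\sigma$. If $q_C=0$, then $e_C\le0$ everywhere. So the points of $[0,\sigma]$ at which all plans satisfy $e_C\le W$ form an interval $[\theta^*,\sigma]$.

Suppose that a plan A violates (b). Since $\theta^*>0$ is minimal, some plan B has $e_B(\theta^*)=W(\theta^*)$ and $q_B\ge2$. Move a large item, say of type j, from A to B. This adds $s_j-\theta\in[0,W(\theta)]$ to $e_A(\theta)$ and subtracts it from $e_B(\theta)$. Afterwards,
$$e_A(\theta^*)<0\le e_B(\theta^*).$$

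For $\theta\ge\theta^*$, the hinge of A stays zero and that of B does not increase. For $\theta\le\theta^*$, the hinge of B falls by $s_j-\theta$, and that of A rises by at most this amount. The two plans have equal weights, so the total hinge does not increase.

Recompute $\theta^*$, which cannot increase, and repeat. A plan that has received an item satisfies $e_C(\theta^*)\ge0$ from then on, so it never gives one away. Hence each item moves at most once. ∎

Apply Lemma 5, and fill the resulting requests using Lemma 3. If all plans of a rival have $b_C=0$, retire that rival at level $\tau$ with the average of its fillings.

On $[0,\sigma]$, a plan with $b_C=0$ has $e_C$ at least as large as that of any other plan of the same rival. Consequently, **Lemma 5(b) now holds for every remaining plan**, including those with $b_C=0$.

### Compressing the constraints

Plans with $v_C\le0$ need no filling. Every other plan has $q_C\ge1$ and *density* $\mu_C=v_C/q_C\in(0,\sigma]$. We will divide these other plans into *classes*. The supply of a class consists of the items in its current fillings, so (1) holds within each class. From now on, a plan may be split into copies that share its weight.

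A *compression* of a class modifies some of its plans, keeping
$$q_C=k-|b_C|\ge0,\qquad v_C\ge d_i-s\cdot b_C.$$
It also partitions the class into *groups* with the following property:

> For any new nonnegative weights that preserve $\sum x_C$, $\sum x_Cq_C$ and $\sum x_Cv_C$ in every group, the requests can be filled from the supply of the class.

A compression may add new items of type 1 to plans. Their total usage is its *cost*.

Say that a group *straddles* $\theta$ if $\theta$ lies strictly between its least and greatest densities. If a group does not straddle $\theta$, then either all its hinges vanish at $\theta$ or they all equal $e_C(\theta)$. In both cases, reweighting preserves its total hinge at $\theta$. Among groups that are consecutive in order of density, at most one straddles $\theta$.

**Lemma 6.** Consider a class of total weight w in which $Q/2<q_C\le Q$ for all C. Let $G\ge2$ be an integer.

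(i) The class has a compression with at most $G+1$ groups and cost at most $6w/G$.

(ii) Let $0<\delta\le1$. If the demands are lowered by $\sigma/N$, the class has a compression with $G+O(\delta^{-1}\log(kN))$ groups and cost at most $6\delta w/G$.

*Proof.* In case (i), put $\delta=1$. Let $\lambda$ be the least density in the class, and put $r_C=\min(3,q_C)$. We claim that
$$e_C(\lambda)\le r_CW(\lambda).\tag{2}$$
First, $e_C(\lambda)=q_C(\mu_C-\lambda)\le q_CW(\lambda)$. If $\lambda\ge\theta^*$, Lemma 5(a) gives $e_C(\lambda)\le W(\lambda)$. If $\lambda<\theta^*$, let D be a plan of density $\lambda$. Lemma 5(b) gives $q_D(\theta^*-\lambda)\le W(\theta^*)$. Since $q_C\le2q_D$,
$$e_C(\lambda)=e_C(\theta^*)+q_C(\theta^*-\lambda)\le3W(\theta^*)\le3W(\lambda).$$
This proves (2).

Select the densest plans, of total weight $2\delta w/G$, and let R be their least density. Give each selected plan $r_C$ items of type 1. By (2), its request can then be replaced by
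$$\big(q_C-r_C,\ (q_C-r_C)\lambda\big).$$
This costs at most $6\delta w/G$ and increases no hinge. For $\theta\ge\lambda$, it reduces the total hinge by at least
$$(\delta w/G)\,Q\,(R-\theta)^+.\tag{3}$$
The selected plans form one group. Its total hinge is $(\lambda-\theta)^+$ times its weighted number of slots, so reweighting preserves it.

The other plans have densities in $[\lambda,R]$. Divide them into G consecutive groups of weight at most $w/G$.

In case (ii), take two further steps, with $\gamma=\sigma/(kN)$.

1. Among the unselected plans with $R-\mu_C<\gamma$, lower all densities to the least such density. Each request loses value at most $k\gamma=\sigma/N$.
2. Subdivide the groups so that each lies either within this set of equal densities or within one range
$$\gamma(1+\delta)^a\le R-\mu_C<\gamma(1+\delta)^{a+1},\qquad a=0,1,\dots$$
There are $O(\delta^{-1}\log(kN))$ nonempty ranges.

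In either case, suppose that a group with greatest density $\mu$ straddles $\theta$. Then $\theta>\lambda$ and $\mu-\theta\le\delta(R-\theta)$. After reweighting, the entire hinge of this group at $\theta$ is at most $(w/G)Q\delta(R-\theta)$, which is covered by (3). So (1) still holds. ∎

Lemma 6 alone would need about $\log k$ classes. The next lemma handles all plans with $q_C\le k/2$ together. These plans hold many large items, and we trade several of them for one item of type 1.

**Lemma 7.** Consider a class of total weight $w>0$ in which $q_C\le k/2$ for all C. Let $G\ge8$ be an integer. There is a type $j\le\tau$ with $w\le16j$, and a compression with G groups and cost $4w/G$. This compression transfers some items of types at least j from plans to the supply of the class.

*Proof.* List the items of each plan in order of type. There are at least $k/2$ of them. Let $j(C)$ be the type of item number $k/4$, and call the next $k/4$ items *eligible*.

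Select the plans with greatest $j(C)$, of total weight $4w/G\le w/2$. Let j be the least value of $j(C)$ among them. Every unselected plan holds at least $k/4$ items of types at most j. As usages are at most 2k, we have $(w/2)(k/4)\le2kj$. Thus $w\le16j$.

*The trade.* Each selected plan releases eligible items into the supply, largest first. Let $f(\theta)$ be the sum of $(\text{size}-\theta)$ over the items it releases. It stops when no eligible item remains, or when the next one would make $f(\theta^*)$ exceed $W(\theta^*)$. The first item always fits. The plan then receives one item of type 1.

Since the items are released in decreasing order of size, at least one of the following holds:

- (A) all $k/4$ eligible items were released;
- (B) $f(\theta^*)\ge W(\theta^*)/2$.

Update the request of the plan to match its new items. This does not decrease $q_C$, and it adds $f-W$ to $e_C$. The function $f-W$ is nonincreasing, and its value at $\theta^*$ lies in $[-W(\theta^*),0]$. So every plan in the class now satisfies
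$$e_C\le W\text{ on }[\theta^*,\sigma],\qquad e_C(\sigma)\le0,\qquad e_C(\theta^*)\ge-2W(\theta^*)\text{ if }\theta^*>0.\tag{4}$$

Per unit of selected weight, the right side of (1) rises by $f(\theta)$, and the left side rises by at most $(f(\theta)-W(\theta))^+$. The trade therefore creates slack of at least
$$\min\{f(\theta),W(\theta)\}\tag{5}$$
per unit of selected weight.

*The groups.* Divide the class into G groups of weight $w/G$, consecutive in the new densities (which may be nonpositive). Fix a reweighting and a point $\theta$ straddled by some group. Write the increase of that group's hinge at $\theta$ as $(w/G)\Delta$. Clearly,
$$\Delta\le\max_Ch_C(\theta)\le k(\sigma-\theta).\tag{6}$$

We also have $\Delta\le2W(\theta)$. For $\theta\ge\theta^*$, this follows from (4) and (6). For $\theta<\theta^*$, reweighting preserves $\sum x_Ce_C(\theta)$, and (4) gives $0\le h_C(\theta)-e_C(\theta)\le2W(\theta)$.

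Finally, $\Delta\le4f(\theta)$ for the function f of every selected plan:

- In case (A), $f(\theta)\ge(k/4)(\sigma-\theta)$. Apply (6).
- In case (B) with $\theta\le\theta^*$, we have $f(\theta)\ge f(\theta^*)+\theta^*-\theta\ge W(\theta)/2$. Apply $\Delta\le2W(\theta)$.
- In case (B) with $\theta\ge\theta^*$, every plan C in the class satisfies $e_C\le2f$ at both $\theta^*$ and $\sigma$, by (4). Both functions are affine, so the inequality also holds at $\theta$. Apply (6).

By (5), the total slack is at least $(4w/G)(\Delta/4)$. This covers the increase, so (1) still holds. ∎

## 4. Proof of Theorem 1

Take the least multiple of 4 with $k\ge k_0$ for which the procedure of Lemma 2 achieves usages at most $k+1$. Then $k\le\max(k_0,\mathrm{OPT})+3$.

Start with all rivals active. Run the phases $N=2^{\lceil\log n\rceil},\dots,512,256$. If $n\le128$, there are no phases.

Put $L=\lceil\log k\rceil+1$. Call a phase *early* if $N\ge L^{10}$, and *late* otherwise. The number T of late phases satisfies
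$$T\le\min\{\log m,\ 10\log L\}.\tag{7}$$

### One phase

**Step 1: balance.** Form the plans, apply Lemma 5, and retire the rivals that have no large items, as in Section 3.

**Step 2: compress.** In an early phase, use the L classes $Q/2<q_C\le Q$ with $Q=1,2,4,\dots,2^{L-1}$. Apply Lemma 6(ii) to each, with
$$G=\lceil N^{7/8}\rceil,\qquad \delta=1/\lceil N^{1/2}\rceil.$$
Each active demand is lowered once, by $\sigma/N$. The total cost is at most $6N^{-3/8}$. Since $L\le N^{1/10}$, the number of groups is
$$L\cdot O\big(N^{7/8}+N^{1/2}(L+\log N)\big)=O(N^{39/40}).$$
This is at most $N/12$ when $k_0$ is large enough, because $N\ge L^{10}$.

In a late phase, put $G=N/32$ and use two classes. Apply Lemma 6(i) to the class with $q_C>k/2$. Apply Lemma 7 to the class with $q_C\le k/2$, whose plans we call *heavy*. There are at most $2G+1\le N/12$ groups, and the total cost is at most $6N/G=192$.

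**Step 3: reweight.** Consider nonnegative weights on all remaining plans, subject to these equations:

- the weights of each rival sum to 1;
- the usage of each large type by the vectors $b_C$ is unchanged;
- the three sums of each group are unchanged.

The current weights are feasible. Compute a basic feasible solution. Besides the one equation per rival, there are at most $\tau+3N/12=N/2$ equations. Hence at most $N/2$ rivals keep more than one plan.

**Step 4: fill.** Fill each class from its own supply. Each surviving plan, together with its filling, is a real vector that meets its rival's demand in at most k slots. Heavy plans receive the level j of Lemma 7, and their total weight is still at most 16j. All other plans receive level $\tau$. Retire every rival that has only one plan.

**Step 5: restore bundles.** Apply Lemma 4(a) to every nonintegral vector of a rival that is still active, splitting its weight among the outcomes. Add one item to each outcome to make it a bundle. Choose the type of this item uniformly, again by splitting weights:

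- from $1,\dots,j$ for a heavy plan;
- from $\tau/2+1,\dots,\tau$ for any other plan.

The first choice adds at most 16 to any usage. The second adds at most $(N/2)/(\tau/2)=4$, and only for types in $(N/8,N/4]$.

There are now at most $2n^3$ weighted bundles, since Step 3 left at most 2n plans. Round each weight up or down to a multiple of $1/M$, keeping each rival's total equal to 1. This adds at most $2n^3k/M\le1/n$ to any usage. Each active rival again has M bundles of weight $1/M$, counted with repetition.

### Total usage

The following table lists all increases in the usage of a fixed type, over all phases.

| Source | Total increase |
|---|---|
| Early compressions | at most $\sum_N6N^{-3/8}\le4$ |
| Late compressions | at most $192T$ |
| Step 5, heavy plans | at most $16T$ |
| Step 5, other plans (the ranges $(N/8,N/4]$ are disjoint) | at most $4$ |
| Rounding of weights | at most $1$ |

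So usage never exceeds $k+10+208T$. By (7), this is at most 2k when $k_0$ is large enough. By induction, the assumptions of Section 3 hold in every phase.

### Final rounding

At most 128 rivals remain active after the last phase. Retire each at level 1 with its average bundle. Apply Lemma 4(b) to all rivals, and let $j_i$ be the level of rival i. Usage remains at most the integer $k+10+208T$, and rival i loses value at most $s_{j_i}$.

Suppose that rival i last took part in phase N. Then $j_i\le N/4$, and its demand was lowered in total by at most
$$\sum_{N'\ge N}\frac{s_{N'/4}}{N'}\le\frac{2s_{N/4}}N\le s_{j_i},$$
where the sum runs over phases. Therefore two more items of any type at most $j_i$ suffice to meet its original demand.

For any j, the rivals of level at most j consist of:

- at most 128 rivals retired at the end;
- at most $\sum_{N\le4j}N\le8j$ rivals retired at a level $\tau=N/4$;
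- at most 16j rivals retired with heavy plans in each late phase.

Their number is thus at most Hj, where $H=136+16T$. Sort the rivals by increasing level. The r-th rival has level at least $\lceil r/H\rceil$, so give it two items of type $\lceil r/H\rceil$. This uses at most 2H further items of each type.

All original demands are now met. Each rival holds at most $k+2$ items, and every usage is at most
$$k+282+240T.$$
Lemma 1 gives a successful manipulation with this many votes. Together with (7), this is the claimed bound.

Each phase starts from polynomially many integer bundles of weight $1/M$, and from demands with denominator at most 2n. Bit lengths therefore do not accumulate across phases. Each phase performs polynomially many item moves and solves linear programs of polynomial size. The algorithm is deterministic and runs in polynomial time. ∎

## 5. Proof of Theorem 2

Membership in NP is clear. We reduce from satisfiability with nonempty clauses in which every literal occurs at most twice. This problem is NP-complete: take formulas with at most three occurrences per variable [17] and eliminate pure literals.

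### The contest graph

We build a graph on a vertex set U. Each vertex u has a *capacity* $\kappa(u)$, and each edge has one endpoint designated as its *favourite*.

- For each variable x, take a complete bipartite graph between $A_x=\{x,\bar x,a_2,\dots,a_k\}$ and a set $B_x$ of $k+1$ vertices. All these vertices are private to x. The endpoint in $B_x$ is the favourite of each edge. The capacities are $k+1$ for x and $\bar x$, k for each $a_i$, and 1 for each vertex of $B_x$.
- For each clause c, take a vertex c of capacity $|c|-1$.
- For each occurrence of a literal $\ell$ in a clause c, add a path $\ell,u_1,u_2,u_3,c$ with three new vertices of capacity 1. The vertices $u_1$ and $u_3$ are the favourites of both their edges. Call this path a *connector*.

### The election

Let $r=|U|$. The candidates are U, the candidate p, and $\zeta=2r+3$ dummies. Fix the outcomes of all pairs that are not edges as follows.

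1. Decide the non-edges within U arbitrarily. Let $g(u)$ be the number of them that u wins.
2. Let the dummies form a regular tournament.
3. Let p beat all dummies and lose to all of U.
4. Let each $u\in U$ beat exactly $\zeta-1-g(u)-\kappa(u)$ dummies, or one fewer in the unique-winner model. This is possible because $g(u),\kappa(u)\le r$.

Among the nonmanipulators, give every fixed outcome margin $k+1$. On every edge, give the favourite margin $k-1$.

These margins all have the same parity, so McGarvey's construction [15] realizes them with polynomially many votes. Start with no votes if k is odd, and with one arbitrary vote if k is even. Then repeatedly add pairs of votes of the form $(a,b,\text{rest})$ and $(\text{rest reversed},a,b)$. Such a pair raises the margin of a over b by 2 and changes no other margin. Including the k manipulators, the number of voters is odd.

The manipulators cannot change a fixed outcome. On an edge, **the favourite wins if and only if at least one manipulator ranks it above the other endpoint**.

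Candidate p scores $\zeta$, and every dummy scores at most $2r+1<\zeta$. By item 4, p wins if and only if every $u\in U$ wins at most $\kappa(u)$ edges.

### A successful manipulation gives a satisfying assignment

Call a literal *used* if it wins the first edge of one of its connectors.

Every clause must lose an edge to some vertex $u_3$. The capacities then force $u_2$ to beat $u_3$, $u_1$ to beat $u_2$, and the literal to beat $u_1$. So every clause contains a used literal.

Suppose that x and $\bar x$ are both used. By their capacities, each loses an edge to $B_x$. So does each $a_i$. Every vertex of $B_x$ wins at most one edge, so the edges won by $B_x$ form a perfect matching of size $k+1$.

For each matching edge, some manipulator ranks the favourite higher. By the pigeonhole principle, one manipulator does so for two matching edges $ab$ and $a'b'$, where $b,b'\in B_x$. The edges $ab'$ and $a'b$ are won by a and $a'$, which requires all manipulators to agree. That one manipulator therefore ranks
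$$b\succ a\succ b'\succ a'\succ b,$$
which is impossible. (This obstruction is the standard example of a poset of dimension $k+1$ [6].)

Hence the used literals are consistent, and making them true satisfies the formula.

### A satisfying assignment gives a successful manipulation

Orient every edge from its intended winner to its intended loser.

In the gadget of a variable x, let the true literal lose two edges and let each $a_i$ lose one, using every vertex of $B_x$ exactly once. Let $A_x$ win all other edges of the gadget. Direct each connector of a true literal from the literal to the clause. Direct each connector of a false literal from the clause to the literal.

All capacities are respected. A true literal wins at most $(k-1)+2$ edges, a false literal wins $k+1$, and each $a_i$ wins k. Every clause loses an edge, and every remaining vertex wins exactly one.

Now colour the arcs won by favourites. In a variable gadget, these arcs enter exactly k distinct vertices; colour them $1,\dots,k$ according to the vertex they enter. A directed connector has exactly two arcs won by favourites; colour them 1 and 2.

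Let $D_t$ consist of the uncoloured arcs and the arcs of colour t. We claim that $D_t$ is acyclic.

A directed cycle that uses an arc of a connector must traverse the whole connector. This is impossible, because the connector contains two different colours. A cycle inside a variable gadget must enter at least two distinct vertices of $A_x$ from $B_x$. This is also impossible, because all such arcs in $D_t$ enter the same vertex.

Let manipulator t vote according to a topological order of $D_t$, placing the candidates outside U arbitrarily. Every uncoloured arc is supported by all manipulators, and every coloured arc by at least one. All intended outcomes occur, so p wins. ∎

In the language of [7], Theorem 2 shows that Copeland swap bribery is NP-complete with budget zero, even when two voters charge nothing and all other voters charge one unit per swap.

## 6. What remains open

Theorem 1 does not give a constant additive error, and its constants are large and unoptimized. NP-hardness for Borda rules out only error zero. Whether OPT + O(1), or even OPT + 1, is achievable for all scoring rules remains open. In our algorithm, all early phases together cost O(1), so the remaining loss arises only when the number of active rivals is polylogarithmic in OPT.
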